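\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\e{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Log}{Log}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[A short proof of the zero dispersion limit]{A short proof of the zero
dispersion limit for the Benjamin--Ono equation on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of G\'erard's theorem on the zero dispersion limit of the
Benjamin--Ono equation with data in $L^2(\R)\cap L^\infty(\R)$, including the
alternating sum formula. It does not use the explicit formula for the solution.
We integrate one scalar linear equation, taken from the Lax pair, along rays of
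the upper half plane. This determines a Laplace transform in time of any weak
limit, so that the limit is shown to exist and is computed in the same step.
An additional argument extends the theorem to all real data in $L^2(\R)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\e>0$, and let $u^\e$ be a real valued solution of the Benjamin--Ono equation
\begin{equation}\label{BO}
\partial_tu^\e+\partial_x[(u^\e)^2]=\e\,\partial_x|D|u^\e ,\qquad (t,x)\in\R^2,
\end{equation}
where $D=-i\partial_x$. The only result about \eqref{BO} that we take for granted
is its well-posedness \cite{ABFS,IK,MP}: a real datum in $H^\infty(\R)$ generates a
unique solution in $C^\infty(\R,H^\infty(\R))$, the $L^2$ norm is conserved, and
the solution map extends continuously from $L^2(\R)$ to $C([-T,T],L^2(\R))$ for
every $T$. We study the weak limit of $u^\e(t)$ as $\e\to0$.

Questions of this kind go back to the work of Lax and Levermore \cite{LL} on the
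Korteweg--de Vries equation. For \eqref{BO} and special classes of data,
Miller--Xu \cite{MX}, Miller--Wetzel \cite{MW} and, on the torus, Gassot
\cite{Ga1,Ga2} found by spectral methods that the limit is the alternating sum of
the branches of the multivalued Burgers solution. G\'erard \cite{G24} then proved
that the limit exists for all data in $L^2\cap L^\infty$, and established the
alternating sum for general $C^1$ data. See \cite{G26,GGM} for surveys.

The proofs for general data that we know of have three stages. The first is
G\'erard's explicit formula \cite{G23}, which is derived from the Lax pair and
expresses $u^\e$ through the resolvent of an unbounded non-selfadjoint operator.
The second is a passage to the limit in this formula. The third is the evaluation
of the limiting expression. In \cite{G24} this is done for rational data, by
locating the complex roots of a polynomial and computing Cauchy and Vandermonde
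determinants, and then by approximation. G\'erard and He \cite{GH} follow the same
scheme for the Benjamin--Ono hierarchy. Chen \cite{Ch} uses instead a series
expansion and a combinatorial identity, and so does M\ae hlen \cite{Ma} with the
periodic version of the formula. Here we go directly from the Lax pair to the
limit, without any of these three stages.

\subsection{Statement of the results}
For real valued $u_0\in L^2(\R)$, we set
\begin{equation}\label{ZD}
ZD[u_0](t,x):=\int_\R\chi\big(u_0(x-2t\lambda),\lambda\big)\,d\lambda ,\qquad
\chi(a,\lambda):={\bf 1}_{\lambda<a}-{\bf 1}_{\lambda<0}.
\end{equation}
This is Brenier's transport--collapse operator \cite{Br}. Its link with \eqref{BO}
was observed in \cite{G24}, and the limit on the torus is written in the form
\eqref{ZD} in \cite{Ma}. The next two statements contain Theorems 1 and 2 of
\cite{G24}.

\begin{theorem}\label{main}
Let $u_0\in L^2(\R)\cap L^\infty(\R)$ be real valued. Suppose that $u^\e(0)=u_0$,
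or merely that $u^\e(0)\to u_0$ in $L^2(\R)$ as $\e\to0$. Then
$u^\e(t)\rightharpoonup ZD[u_0](t)$ weakly in $L^2(\R)$, locally uniformly in
$t\in\R$. Moreover:
\begin{enumerate}
\item the map $t\mapsto ZD[u_0](t)$ is weakly continuous from $\R$ to $L^2(\R)$,
and $\|ZD[u_0](t)\|_{L^2}\le\|u_0\|_{L^2}$;
\item if real functions $u_0^\delta\in L^2\cap L^\infty$ tend to $u_0$ in
$L^2(\R)$, then $ZD[u_0^\delta](t)\rightharpoonup ZD[u_0](t)$ for each $t\in\R$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{alt}
Suppose in addition that $u_0\in C^1(\R)$ and that $u_0,u_0'$ vanish at infinity.
Fix $t\in\R$ and put $\phi(y)=y+2tu_0(y)$. The critical values of $\phi$ form a
compact null set $K$. On each component of $\R\setminus K$, the number of
solutions of $\phi(y)=x$ is a constant odd integer $2\ell+1$. These solutions
$y_0(t,x)<\dots<y_{2\ell}(t,x)$ are simple, and
\begin{equation}\label{sum}
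ZD[u_0](t,x)=\sum_{k=0}^{2\ell}(-1)^ku_0(y_k(t,x)).
\end{equation}
\end{theorem}

The boundedness of $u_0$ enters our proof at a single point, and it can be removed.

\begin{theorem}\label{L2}
Theorem \ref{main} remains true with $L^2(\R)$ in place of
$L^2(\R)\cap L^\infty(\R)$.
\end{theorem}

Chen \cite{Ch} obtained the limit for locally bounded $L^2$ data of sublinear
growth, and left the general case open.

\medskip\noindent{\bf Remarks.}
\begin{enumerate}
\item The idea is the following. Let $q$ be the positive frequency part of $u^\e$.
For $\im\kappa>0$, the Lax pair provides a function $m$, holomorphic in the upper
half plane and tending to $1$ as $\im z\to\infty$, such that
$$m_t+2\kappa m_z-2q_zm=i\e m_{zz}.$$
Away from the real axis, the right hand side is $O(\e)$ by Cauchy's estimates.
What remains is an ordinary differential equation along the ray
$t\mapsto z+2\kappa t$. Solving it from $t=0$ to $t=\infty$ expresses an integral
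transform of $q$ in terms of the initial datum.
\item Several ingredients are known. Lemma \ref{lax} is the Lax pair of
Bock--Kruskal \cite{BK} and Nakamura \cite{Na}, applied to the Jost function of
Fokas--Ablowitz \cite{FA}; see also \cite{Wu} and \cite{KLV}, whose definition by a
resolvent we follow. Lemma \ref{WH} rests on the classical Wiener--Hopf
factorization (see e.g.\ \cite{CSW}), which Moll \cite{Mo} used for the
dispersionless limit of the conserved quantities on the torus. Both lemmas are
proved below. The steps that we believe to be new are the integration along rays
(Lemmas \ref{ray} and \ref{unique}) and the proof of Theorem \ref{L2}.
\end{enumerate}

\subsection{Structure of the paper}
Theorem \ref{main} is proved in section \ref{s2}. In section \ref{s3}, Theorem
\ref{alt} is read off from \eqref{ZD}, together with the two corollaries of
\cite{G24}. Section \ref{s4} treats unbounded data and is not used in the
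preceding sections.

\section{Proof of Theorem \ref{main}}\label{s2}

We write $\|\cdot\|$ and $\la\cdot,\cdot\ra$ for the norm and the inner product of
$L^2(\R)$, and $\C_+$ for the upper half plane. Let $L^2_\pm$ be the space of $L^2$
functions with Fourier transform supported in $\pm[0,\infty)$, and let
$H^s_\pm=H^s\cap L^2_\pm$. The spaces $H^1_\pm$ are Banach algebras without unit.
Let $\Pi$ be the orthogonal projector onto $L^2_+$. For $g\in L^2$, the function
$\Pi g$ extends holomorphically to $\C_+$, with
\begin{equation}\label{cauchy}
\Pi g(z)=\frac1{2i\pi}\int_\R\frac{g(x)}{x-z}\,dx,\qquad
|\partial_z^p\Pi g(z)|\le \frac{C_p\,\|g\|}{(\im z)^{p+1/2}}\quad(p\ge0).
\end{equation}

For real $v\in L^2\cap L^\infty$, the operator $T_vf=\Pi(vf)$ is bounded and
selfadjoint on $L^2_+$. Hence $\e D-T_v$ is selfadjoint, with domain $H^1_+$ when
$\e>0$. For $\kappa\in\C\setminus\R$ and $\e\ge0$ we may therefore define
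\begin{equation}\label{m}
m^\e_\kappa[v]:=1+(\e D-T_v+\kappa)^{-1}\Pi v,\qquad\text{and then}\quad
\|m^\e_\kappa[v]-1\|\le\frac{\|v\|}{|\im\kappa|}.
\end{equation}
Equivalently, $m=m^\e_\kappa[v]$ is the only element of $1+L^2_+$ such that
\begin{equation}\label{char}
(\e D+\kappa-v)\,m\in\kappa+L^2_- .
\end{equation}

\begin{lemma}\label{lax}
Let $u$ be an $H^\infty$ solution of \eqref{BO}, $q=\Pi u$, and
$m(t)=m^\e_\kappa[u(t)]$. Then
\begin{equation}\label{evol}
m_t+2\kappa m_x-2q_xm=i\e m_{xx}.
\end{equation}
\end{lemma}

\begin{proof}
By induction on the integer $s\ge0$, the operator $\e D-T_{u(t)}+\kappa$ is an
isomorphism from $H^{s+1}_+$ onto $H^s_+$. It depends smoothly on $t$, so
$m-1\in C^\infty(\R,H^\infty_+)$. Consider the differential operators
$$A=\e D+\kappa-u,\qquad S=\partial_t+2\kappa\partial_x-i\e\partial_x^2 .$$
Since $u=q+\bar q$ and $\partial_x|D|u=-iq_{xx}+i\bar q_{xx}$, equation \eqref{BO}
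reads $u_t+2uu_x-i\e u_{xx}=-2i\e q_{xx}$. Therefore
$$[A,S]=[S,u]=u_t+2\kappa u_x-i\e u_{xx}+2\e u_xD=-2i\e q_{xx}+2u_xA .$$
Subtracting $[A,2q_x]=-2i\e q_{xx}$, we get
$$A(S-2q_x)=(S+2\bar q_x)A .$$
Put $r=(S-2q_x)m\in H^\infty_+$. By \eqref{char}, $Am\in\kappa+H^\infty_-$, so
$Ar=(S+2\bar q_x)Am$ lies in $L^2_-$. Thus
$0=\im\la Ar,r\ra=\im\kappa\,\|r\|^2$, and $r=0$.
\end{proof}

Let $\mathcal B$ be the space of bounded, weakly continuous maps from $[0,\infty)$
to $L^2(\R,\R)$. For $u\in\mathcal B$ and $\kappa,z\in\C_+$, define
$$\mathcal Ru(\kappa,z):=2\int_0^\infty(\partial_z\Pi u)(t,z+2\kappa t)\,dt .$$
By \eqref{cauchy}, the integrand is bounded by
\begin{equation}\label{dom}
C_1(\im z+2t\im\kappa)^{-3/2}\,\sup_{s\ge 0}\|u(s)\| .
\end{equation}

\begin{lemma}\label{ray}
Let $u$ be an $H^\infty$ solution of \eqref{BO} with $\|u(0)\|\le M$, and let
$\kappa,z\in\C_+$. Then
$$\big|e^{-\mathcal Ru(\kappa,z)}-m^\e_\kappa[u(0)](z)\big|\le C(M,\kappa,z)\,\e .$$
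\end{lemma}

\begin{proof}
Every term of \eqref{evol} belongs to $H^\infty_+$, so the identity extends to
$\C_+$. With $z_t=z+2\kappa t$ and $E(t)=\exp\big(-2\int_0^tq_z(s,z_s)\,ds\big)$,
it gives
$$\frac d{dt}\big[E(t)\,m(t,z_t)\big]=i\e\,E(t)\,m_{zz}(t,z_t).$$
Since $\|u(t)\|\le M$, the bounds \eqref{cauchy}, \eqref{m} and \eqref{dom} yield
$$|E(t)|\le C,\qquad|m(t,z_t)-1|\le C(1+t)^{-1/2},\qquad
|m_{zz}(t,z_t)|\le C(1+t)^{-5/2},$$
with $C=C(M,\kappa,z)$. It remains to integrate over $t\in[0,\infty)$.
\end{proof}

We next let $\e\to0$ at time $t=0$. For $a\in\R$, put
$$b_\kappa(a):=\Log\Big(1-\frac a\kappa\Big)=\int_0^a\frac{d\lambda}{\lambda-\kappa}.$$
This function is smooth, vanishes at $0$, and satisfies
$|b_\kappa'|\le1/|\im\kappa|$.

\begin{lemma}\label{WH}
Let $v_j\in H^\infty$ be real and converge in $L^2$ to $u_0\in L^2\cap L^\infty$,
and let $\e_j\ge0$ tend to $0$. Then, for all $\kappa,z\in\C_+$,
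$$m^{\e_j}_\kappa[v_j](z)\longrightarrow e^{-\Pi[b_\kappa(u_0)](z)} .$$
\end{lemma}

\begin{proof}
The sequence $f_j=m^{\e_j}_\kappa[v_j]-1$ is bounded in $L^2_+$, and
$$\la f_j,(\e_jD+\bar\kappa-v_j)\varphi\ra=\la v_j,\varphi\ra,\qquad\varphi\in H^1_+ .$$
So any weak limit point $f$ solves $(\kappa-T_{u_0})f=\Pi u_0$. This equation has
only one solution, because $T_{u_0}$ is bounded and selfadjoint. Hence $f_j(z)$
converges, and its limit does not depend on the sequence $(\e_j)$.

We compute it with $\e_j=0$. Let $\beta_j=b_\kappa(v_j)\in H^1$. Since $H^1_\pm$
are Banach algebras,
$$e^{-\Pi\beta_j}\in1+H^1_+,\qquad
(\kappa-v_j)\,e^{-\Pi\beta_j}=\kappa\,e^{\beta_j-\Pi\beta_j}\in\kappa+H^1_- .$$
By \eqref{char}, $m^0_\kappa[v_j]=e^{-\Pi\beta_j}$. Finally
$\beta_j\to b_\kappa(u_0)$ in $L^2$, since $b_\kappa$ is Lipschitz.
\end{proof}

\begin{lemma}\label{unique}
Let $u_0\in L^2(\R)$ be real. The restriction of $ZD[u_0]$ to $t\ge0$ is the
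unique $u\in\mathcal B$ such that
\begin{equation}\label{id}
\mathcal Ru(\kappa,z)=\Pi[b_\kappa(u_0)](z)\qquad\text{for all }\kappa,z\in\C_+ .
\end{equation}
\end{lemma}

\begin{proof}
Let $F_x$ be the set of $\lambda$ where the integrand of \eqref{ZD} is nonzero,
that is, equal to $\pm1$. Every measurable set $F$ satisfies
$|F|^2\le4\int_F|\lambda|\,d\lambda$, the extremal case being a centered interval.
With $y=x-2t\lambda$, we get
$$\int_\R|F_x|^2dx\le4\iint|\lambda\,\chi(u_0(y),\lambda)|\,d\lambda\,dy=2\|u_0\|^2 .$$
Hence, for $\varphi\in L^2$,
\begin{equation}\label{weak}
\int_\R ZD[u_0](t,x)\varphi(x)\,dx=\iint\chi(u_0(y),\lambda)\,\varphi(y+2t\lambda)\,d\lambda\,dy,
\end{equation}
and the last integrand has $L^1$ norm at most $\sqrt2\,\|u_0\|\|\varphi\|$. If
$\varphi$ is continuous and supported in $[-R,R]$, and $t$ stays bounded, this
integrand is dominated by the integrable function
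$C|\chi(u_0(y),\lambda)|({\bf 1}_{|y|\le R+1}+|\lambda|)$, so \eqref{weak} is
continuous in $t$. Thus $ZD[u_0]\in\mathcal B$.

Now take $\varphi(x)=(x-z-2\kappa t)^{-2}$, whose $L^2$ norm is integrable over
$t\ge 0$. By Fubini's theorem,
\begin{align*}
\mathcal R(ZD[u_0])(\kappa,z)
&=\frac1{2i\pi}\int_\R\int_0^{u_0(y)}\!\!\int_0^\infty
\frac{2\,dt}{(y-z+2t(\lambda-\kappa))^2}\,d\lambda\,dy\\
&=\frac1{2i\pi}\int_\R\int_0^{u_0(y)}\frac{d\lambda}{\lambda-\kappa}\,\frac{dy}{y-z},
\end{align*}
which is \eqref{id}.

For uniqueness, let $u\in\mathcal B$ satisfy $\mathcal Ru=0$. For $x\in\R$ and
$k=1,2,\dots$, Fourier inversion gives
$$0=\mathcal Ru(ik,x+i)=\frac i\pi\int_0^\infty e^{ix\xi}\,\xi e^{-\xi}
\int_0^\infty e^{-2k\xi t}\,\hat u(t,\xi)\,dt\,d\xi ,$$
the double integral being absolutely convergent by the Cauchy--Schwarz inequality
in $\xi$. So, for almost every $\xi>0$, the inner integral vanishes for all $k$.
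In other words, the integrable function $t\mapsto e^{-2\xi t}\hat u(t,\xi)$ is
orthogonal to all polynomials in $e^{-2\xi t}$. By the Weierstrass theorem it
vanishes almost everywhere. As $u$ is real and weakly continuous, $u=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\e_j\to0$, and let $u_j$ solve \eqref{BO} with $\e=\e_j$ and $u_j(0)\to u_0$
in $L^2$. We must show that $u_j$ tends to $ZD[u_0]$. By well-posedness, $u_j$ is
within $1/j$ of an $H^\infty$ solution in $C([-j,j],L^2)$, so we may assume that
$u_j$ is itself an $H^\infty$ solution.

The sequence $u_j$ is bounded in $L^\infty(\R,L^2)$, and by \eqref{BO},
$\partial_tu_j$ is bounded in $L^\infty(\R,H^{-2})$. By Ascoli's theorem, it
suffices to identify $u$ under the assumption that $u_j(t)\rightharpoonup u(t)$
locally uniformly in $t$. In that case $u\in\mathcal B$, and
$\mathcal Ru_j\to\mathcal Ru$ pointwise by \eqref{dom} and dominated convergence.
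Lemmas \ref{ray} and \ref{WH} give
$$e^{-\mathcal Ru(\kappa,z)}=e^{-\Pi[b_\kappa(u_0)](z)},\qquad\kappa,z\in\C_+ .$$
Both exponents are continuous in $z$ and tend to $0$ as $\im z\to\infty$, so they
are equal. By Lemma \ref{unique}, $u(t)=ZD[u_0](t)$ for $t\ge0$. The case $t\le0$
follows from the symmetry $(t,x)\mapsto(-t,-x)$, which preserves both \eqref{BO}
and \eqref{ZD}.

Property (1) holds for $u$, as a locally uniform weak limit of continuous functions
with $\|u_j(t)\|=\|u_j(0)\|\to\|u_0\|$. For property (2), fix $t\in\R$,
$\varphi\in L^2$ and $\delta_j\to0$. By the convergence just proved, we can choose
$\e_j<1/j$ so that the solution $u_j$ with datum $u_0^{\delta_j}$ satisfies
$|\la u_j(t)-ZD[u_0^{\delta_j}](t),\varphi\ra|<1/j$. Since $u_j(0)\to u_0$, we also
have $u_j(t)\rightharpoonup ZD[u_0](t)$, and (2) follows.
\end{proof}

\section{Proof of Theorem \ref{alt}, and two consequences}\label{s3}

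Since $\phi'\to1$ at infinity, the critical points of $\phi$ form a compact set.
Its image $K$ is compact, and null by Sard's theorem. As $\phi(y)\to\pm\infty$
when $y\to\pm\infty$, the map $\phi$ is proper. So for $x\notin K$ the zeros of
$\phi-x$ are simple and finite in number, and this number is locally constant in
$x$ by the inverse function theorem. It is odd, because $\phi-x$ changes sign at
each zero.

Formula \eqref{sum} is obvious for $t=0$. For $t\ne0$ and $x\notin K$, consider
$$g(\lambda):=u_0(x-2t\lambda)-\lambda=\frac{\phi(x-2t\lambda)-x}{2t}.$$
This function is positive near $-\infty$. Its zeros are simple, and form the
monotone sequence $\lambda_k=(x-y_k)/(2t)=u_0(y_k)$, $0\le k\le2\ell$. Reversing
their order does not change the parity of the indices, so for either sign of $t$
we have ${\bf 1}_{g(\lambda)>0}=\sum_k(-1)^k{\bf 1}_{\lambda<\lambda_k}$ for
almost every $\lambda$. Subtracting ${\bf 1}_{\lambda<0}$, we get
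$$\chi\big(u_0(x-2t\lambda),\lambda\big)=\sum_{k=0}^{2\ell}(-1)^k\chi(\lambda_k,\lambda).$$
Since $\int\chi(a,\lambda)\,d\lambda=a$, integration in $\lambda$ gives
\eqref{sum}.\qed

\medskip
The maximum principle and the local smoothing property of \cite{G24} are also
visible on \eqref{ZD}, as noted in \cite{Ma} for the torus. Let
$u_0\in L^2\cap L^\infty$. Since $\chi(a,\lambda)$ is nondecreasing in $a$, the
bounds $a_-\le u_0\le a_+$ imply $a_-\le ZD[u_0](t)\le a_+$. Moreover, for
$\varphi\in C^1_c(\R)$, \eqref{weak} gives
$$-2t\int_\R ZD[u_0](t,x)\varphi'(x)\,dx=\int_\R\big[\varphi(y)-\varphi(y+2tu_0(y))\big]\,dy .$$
So $2t\,\partial_xZD[u_0](t)$ is a measure, whose total variation on $[-R,R]$ is
at most $4R+4|t|\|u_0\|_{L^\infty}$.

\section{Square integrable data: proof of Theorem \ref{L2}}\label{s4}

In section \ref{s2}, the assumption $u_0\in L^\infty$ served only for the
uniqueness statement in the proof of Lemma \ref{WH}. It is therefore enough to
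prove that lemma for real $u_0\in L^2$. We replace uniqueness by analyticity
in $\kappa$.

Put $m_j(\kappa)=m^{\e_j}_\kappa[v_j]$. By \eqref{m} and Montel's theorem, we may
assume that $m_j(\kappa)-1\rightharpoonup m(\kappa)-1$ in $L^2_+$ for every
$\kappa\notin\R$. The limit is holomorphic in $\kappa$, with norm at most
$C/|\im\kappa|$, and we have to identify it.

\smallskip\noindent\emph{Step 1: the inverse of $m$.}
Fix $\kappa\notin\R$. Write $m_j=m_j(\kappa)$,
$\tilde m_j=\overline{m_j(\bar\kappa)}$, and likewise $m,\tilde m$. By \eqref{char},
$$n_j:=(\e_jD+\kappa-v_j)m_j\in\kappa+H^1_-,\qquad
\tilde n_j:=(-\e_jD+\kappa-v_j)\tilde m_j\in\kappa+H^1_+ .$$
In the identity
$\e_jD(m_j\tilde m_j)=(n_j\tilde m_j-\kappa)+(\kappa-m_j\tilde n_j)$, the two
brackets lie in $L^2_-$ and $L^2_+$ respectively. Hence, for $z\in\C_+$,
$$\kappa-m_j(z)\tilde n_j(z)=\e_j\,\Pi[D(m_j\tilde m_j)](z)
=-\frac{\e_j}{2\pi}\int_\R\frac{m_j\tilde m_j-1}{(x-z)^2}\,dx\longrightarrow0,$$
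because $m_j\tilde m_j-1$ is bounded in $L^1+L^2$. Let $P$ denote the Poisson
integral, so that $\tilde n_j(z)=P\tilde n_j(z)$. Since $v_j\to u_0$ strongly,
$\tilde m_j-1\rightharpoonup\tilde m-1$, and the Poisson kernel belongs to $H^1$,
this tends to $P[(\kappa-u_0)\tilde m](z)$. Thus
\begin{equation}\label{inv}
m(z)\,P\big[(1-u_0/\kappa)\tilde m\big](z)=1,\qquad z\in\C_+ ,
\end{equation}
and, taking boundary values,
\begin{equation}\label{prod}
m\,\tilde m\,(1-u_0/\kappa)=1\qquad\text{almost everywhere on }\R .
\end{equation}

\smallskip\noindent\emph{Step 2: the logarithm of $m$.}
By \eqref{inv}, $m$ has no zero in $\C_+$. Let $w=w(\kappa)$ be its holomorphic
logarithm which tends to $0$ as $\im z\to\infty$. Write
$(1-u_0/\kappa)\tilde m=1+g_1+g_2$, with
$$g_1=-u_0(\tilde m-1)/\kappa,\qquad g_2=\tilde m-1-u_0/\kappa .$$
Then $\|g_1\|_{L^1}^{1/2}+\|g_2\|\le C/|\im\kappa|$. From \eqref{inv} and the
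inequality $\log(1+a+b)\le\sqrt a+b$ for $a,b\ge0$, we obtain
$$-|Pg_1|^{1/2}-|Pg_2|\le\re w\le|m-1|\qquad\text{in }\C_+ .$$
So the harmonic function $\re w$ has $L^2$ norm at most $C/|\im\kappa|$ on every
horizontal line. It is therefore the Poisson integral of a real function
$\rho\in L^2$ obeying the same bound, and $w=2\Pi\rho$. Thus
$$w(\kappa)\in L^2_+,\qquad\|w(\kappa)\|\le C/|\im\kappa| .$$
Locally in $\kappa$, we have $w(\kappa)(z)=\Log m(\kappa)(z)$ for all $z$ with
$\im z$ large. These values are holomorphic in $\kappa$, and the corresponding
evaluations span a dense subspace of the dual of $L^2_+$. Being locally bounded,
$\kappa\mapsto w(\kappa)$ is holomorphic with values in $L^2_+$.

\smallskip\noindent\emph{Step 3: conclusion.}
The map
$$h(\kappa):=w(\kappa)+\overline{w(\bar\kappa)}+b_\kappa(u_0)$$
is holomorphic from $\C_+$ to $L^2(\R)$, and $\|h(\kappa)\|\le C/\im\kappa$. By
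\eqref{prod}, $e^{h(\kappa)}=1$ almost everywhere. So, for real $\varphi\in L^2$,
the holomorphic function $\la h(\kappa),\varphi\ra$ is purely imaginary. It is
therefore constant, and the constant is $0$ by letting $\im\kappa\to\infty$. Thus
$h=0$. Applying $\Pi$, we get $w(\kappa)=-\Pi[b_\kappa(u_0)]$, which is the
conclusion of Lemma \ref{WH}.\qed

\end{document}
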